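# Coalgebraic completeness via canonicity: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlqvist's theorem states that adding canonical axioms to a coalgebraic logic with canonical models preserves strong completeness, provided the semantics satisfies certain additivity or continuity conditions. We show that a monotone logic with canonical models always has ones whose operations lie between the σ- and π-extensions. This removes the additivity conditions and yields a completeness theorem that needs no smoothness either. Over Boolean algebras we prove converses: we determine exactly which axioms preserve strong completeness over all monotone semantics, and exactly which semantics support completeness via canonicity modularly. We also prove a Sahlqvist theorem over arbitrary strongly complete non-iterative logics.

## 1. Definitions

We work in two settings.

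- In the *Boolean* setting, algebras are Boolean algebras with extra operations, spaces are sets, and $PW$ is the powerset of $W$.
- In the *distributive* setting, algebras are bounded distributive lattices with extra operations, spaces are posets, and $PW$ is the lattice of upsets.

Let $X_A$ be the Stone or Priestley space of prime filters of $A$, and let $\hat a=\{x:a\in x\}$. The closed upsets are the intersections of sets $\hat a$, and the open upsets are their unions. Bold letters denote tuples.

**Semantics.** A *semantics* $\mathbb T=(T,\Lambda)$ is an endofunctor $T$ on spaces with a set $\Lambda$ of modalities. Each $\lambda\in\Lambda$ is interpreted by a predicate lifting, that is, a natural family $\lambda_W:(PW)^n\to PTW$. Unless stated otherwise, modalities and operations are *monotone*: each argument is declared either isotone or antitone.

A *frame* is a coalgebra $\gamma:W\to TW$. Its *complex algebra* is $PW$ with the operations $\lambda^\gamma=\gamma^{-1}\circ\lambda_W$. Let $\mathcal V(\mathbb T)$ be the variety generated by the complex algebras, and $\mathcal V(\mathbb T,E)$ its subvariety defined by a set $E$ of equations. The *fusion* $\mathbb T\times\mathbb S$ has the product functor and the disjoint union of the two signatures.

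A *Jónsson–Tarski frame* (JT-frame) of $A$ is a frame on $X_A$ for which $a\mapsto\hat a$ is a homomorphism. These are also called canonical or quasi-canonical models. Call $\mathbb T$ *representable* if every $A\in\mathcal V(\mathbb T)$ has a JT-frame.

**Completeness.** A homomorphism $h:A\to PW$ has a *dual map* $\theta:W\to X_A$, determined by $\theta^{-1}\hat a=h(a)$. The logic $\mathbb T+E$ is *strongly complete* if, for every $A\in\mathcal V(\mathbb T,E)$ and $x\in X_A$, there are a frame $W$ validating $E$ and a homomorphism $A\to PW$ whose dual map has $x$ in its image.

Requiring this only for free algebras gives *local strong completeness*, the notion used in [D1]: whenever $\Phi\nvdash\Psi$, some point of a model on an $E$-frame satisfies all of $\Phi$ and none of $\Psi$. Our notion also allows global premises.

**Extensions.** For a given modality, order tuples by $\sqsubseteq$, meaning inclusion in isotone coordinates and reverse inclusion in antitone ones. A tuple is *closed* if its isotone coordinates are closed and its antitone coordinates are open. *Open* tuples are defined dually. The two standard extensions of $\lambda$ from $A$ to $PX_A$ are:

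- $x\in\lambda^\sigma(\mathbf U)$ iff there is a closed $\mathbf C\sqsubseteq\mathbf U$ such that $\lambda(\mathbf a)\in x$ whenever $\mathbf C\sqsubseteq\hat{\mathbf a}$;
- $x\notin\lambda^\pi(\mathbf U)$ iff there is an open $\mathbf O\sqsupseteq\mathbf U$ such that $\lambda(\mathbf a)\notin x$ whenever $\hat{\mathbf a}\sqsubseteq\mathbf O$.

Both extend $\lambda$, and $\lambda^\sigma\le\lambda^\pi$. The operation is *smooth* if they are equal. Unary operations preserving finite joins or finite meets are smooth [GJ].

Give each modality a *type*, $\sigma$ or $\pi$, and let $A^{c}$ be the canonical extension formed with these types. Say that $\mathbb T$ has *completeness via canonicity* (CvC) if $\mathbb T+E$ is strongly complete whenever $A^c\models E$ for all $A\in\mathcal V(\mathbb T,E)$.

## 2. Known and new results

### Previous work

Criteria for the existence of JT-frames are due to Kupke, Kurz and Pattinson [KKP], Kurz and Rosický [KR], and Schröder and Pattinson [SP]. The last paper leaves the validity of additional axioms to be checked logic by logic.

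The most general results I know on that problem are Dahlqvist's [D1, §5.3.2], following work with Pattinson [DP]. He assumes that the transpose of the semantic transformation has right inverses, which implies representability. His theorems state local strong completeness for canonical axioms in two cases.

- **(D1)** The modalities are smooth, *and* the liftings are completely (anti-)$k$-additive or completely (anti-)$k$-multiplicative.
- **(D2)** The setting is Boolean, and the isotone liftings over the spaces $X_A$ are all $(\sigma,\gamma^\uparrow)$-continuous. Dually, using π-extensions, they may all be $(\sigma,\gamma^\downarrow)$-continuous.

The later papers [D2, DPy] apply the method to relational semantics.

For neighbourhood semantics, Surendonk [S1] proved strong completeness for all *non-iterative* axioms, meaning those without nested modalities. Forster and Schröder [FS] gave a coalgebraic proof. Other results specific to neighbourhood frames concern even axioms with the finite model property [S2] and monotone logics [H, Y].

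### Which axioms work for every semantics

An *interval extension* of $A$ is an algebra $(PX_A,(g_\lambda))$ whose operations are monotone and satisfy
$$\lambda^\sigma\le g_\lambda\le\lambda^\pi .$$
Call $E$ *interval-canonical* if it holds in every interval extension of every algebra satisfying $E$. When those algebras are smooth, this is ordinary canonicity.

**Theorem A.**

1. In either setting, let $\mathbb T$ be representable. If $E$ holds in every interval extension of every $A\in\mathcal V(\mathbb T,E)$, then $\mathbb T+E$ is strongly complete.
2. In the Boolean setting, the following are equivalent for a set $E$ of equations in a signature $\Lambda$:
   - (a) $E$ is interval-canonical;
   - (b) $\mathbb T+E$ is strongly complete for every representable $\mathbb T$ whose signature contains $\Lambda$;
   - (c) $\mathbb T+E$ is locally strongly complete for every such $\mathbb T$.

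Part 1 deletes the hypothesis on the liftings from (D1), and also applies to non-smooth modalities. In the Boolean setting, representability just says that the base logic is strongly complete (Lemma 2).

Part 2 characterises canonicity itself. *A normal modal logic with unary boxes is canonical if and only if adding it to any strongly complete monotone coalgebraic logic preserves strong completeness.* Strong Kripke completeness alone does not imply canonicity [W].

### Which semantics work for every canonical axiom

An operation $f$ on $PX_A$ is *inner regular* if $x\in f(\mathbf U)$ implies $x\in f(\mathbf C)$ for some closed $\mathbf C\sqsubseteq\mathbf U$. It is *outer regular* if $x\notin f(\mathbf U)$ implies $x\notin f(\mathbf O)$ for some open $\mathbf O\sqsupseteq\mathbf U$.

Call $\mathbb T$ *regular* if every $A\in\mathcal V(\mathbb T)$ has *some* JT-frame $\gamma$ such that each modality $\lambda$ meets one of these conditions:

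- $\lambda$ is smooth throughout $\mathcal V(\mathbb T)$;
- $\lambda$ has type σ and $\lambda^\gamma$ is inner regular;
- $\lambda$ has type π and $\lambda^\gamma$ is outer regular.

**Theorem B.**

1. In either setting, $\mathbb T$ is regular iff, for every $A\in\mathcal V(\mathbb T)$, the algebra $A^c$ is the complex algebra of a frame on $X_A$. Regular semantics have CvC and are closed under fusion.
2. In the Boolean setting, $\mathbb T$ is regular iff $\mathbb T\times\mathbb S$ has CvC for every regular $\mathbb S$.

The continuity in (D2) says that *every* frame on $X_A$ is inner regular, or that every one is outer regular. So (D1) and (D2) are both special cases of part 1.

The generalisation is strict. Filter semantics and monotone neighbourhood semantics are regular, since $A^\sigma$ itself defines a frame. They satisfy neither (D1) nor (D2): take as neighbourhood system a non-principal ultrafilter on the Stone space $\mathbb N\cup\{\infty\}$.

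By part 2, no larger fusion-closed class of Boolean semantics has CvC. Section 6 shows that representability alone does not imply CvC.

### A Sahlqvist theorem

**Theorem C.** Let $\mathbb T$ be any Boolean semantics, not necessarily monotone. Let $N$ be a set of non-iterative equations such that $\mathbb T+N$ is strongly complete. Then $\mathbb T+N+E$ is strongly complete for every set $E$ of Sahlqvist axioms over $N$, as defined in Section 5.

In particular, every logic axiomatised by non-iterative axioms together with Sahlqvist axioms over them is strongly complete for neighbourhood frames.

No canonicity is assumed of $N$. The case $E=\emptyset$ of the last sentence is Surendonk's theorem.

**Remark.** The proofs in [D1] use an arbitrary JT-frame, but a choice is needed. Take the finite–cofinite algebra on $\mathbb N$ with $\Diamond a=1$ for $a\neq0$. On $X_A=\mathbb N\cup\{\infty\}$, the relation $X_A\times\mathbb N$ is a JT-frame, yet it refutes the canonical axiom $p\le\Diamond p$. Our proofs do not rely on (D1) or (D2).

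## 3. Constructing good JT-frames

We obtain the right frame by projecting an arbitrary JT-frame of an ultrapower. The use of saturated extensions to study canonicity goes back to Fine [F] and van Benthem [vB]; see also [GHV].

**Lemma 1.** Let $\mathbb T$ be any semantics, not necessarily monotone. Every algebra $A$ has an ultrapower $B$ such that each JT-frame $\beta$ of $B$ yields a JT-frame $\gamma$ of $A$ with these properties.

1. Every non-iterative equation valid in $\beta$ is valid in $\gamma$.
2. If $\lambda^\beta$ is monotone, then so is $\lambda^\gamma$, and $\lambda^\sigma\le\lambda^\gamma\le\lambda^\pi$.
3. If $\lambda^\beta$ is moreover inner regular, then $\lambda^\gamma=\lambda^\sigma$. If it is outer regular, then $\lambda^\gamma=\lambda^\pi$.

*Proof.* Let $I$ be the set of finite subsets of $A$. Let $D$ be an ultrafilter on $I$ containing every set $\{i:a\in i\}$. Put $B=A^I/D$, with diagonal embedding $d:A\to B$. Define $p:X_B\to X_A$ and $s:X_A\to X_B$ by
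$$p(y)=d^{-1}(y),\qquad s(x)=\{[a_i]:a_i\in x\text{ for $D$-almost all }i\}.$$
Both maps preserve order, $p$ is continuous, and $ps=\mathrm{id}$. Set
$$\gamma=Tp\circ\beta\circ s .$$
By naturality,
$$\lambda^\gamma(\mathbf U)=s^{-1}\lambda^\beta(p^{-1}\mathbf U).\tag{1}$$
Since $p^{-1}\hat a=\widehat{da}$ and $s^{-1}\widehat{da}=\hat a$, the frame $\gamma$ is a JT-frame of $A$.

*Property 1.* The maps $p^{-1}$ and $s^{-1}$ preserve the propositional operations, and $s^{-1}p^{-1}=\mathrm{id}$. Hence (1) holds with any non-iterative term in place of $\lambda$.

*Property 2.* Monotonicity follows from (1). For a closed upset $C$ and an open upset $O$, put
$$c_i=\bigwedge\{a\in i:C\subseteq\hat a\},\qquad o_i=\bigvee\{a\in i:\hat a\subseteq O\}.$$
By the choice of $D$, we have $[c_i]\le da$ whenever $C\subseteq\hat a$, and $da\le[o_i]$ whenever $\hat a\subseteq O$. Therefore
$$C\subseteq\hat c_i,\quad \widehat{[c_i]}\subseteq p^{-1}C,\qquad \hat o_i\subseteq O,\quad p^{-1}O\subseteq\widehat{[o_i]}.\tag{2}$$

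Let $x\in\lambda^\sigma(\mathbf U)$, with closed witness $\mathbf C$. Applying (2) in each coordinate gives tuples $\mathbf a_i$ and $\mathbf b=[\mathbf a_i]$ with
$$\mathbf C\sqsubseteq\hat{\mathbf a}_i,\qquad \hat{\mathbf b}\sqsubseteq p^{-1}\mathbf C\sqsubseteq p^{-1}\mathbf U.$$
Then $\lambda(\mathbf a_i)\in x$ for all $i$, so $\lambda(\mathbf b)\in s(x)$. Thus $s(x)\in\lambda^\beta(\hat{\mathbf b})\subseteq\lambda^\beta(p^{-1}\mathbf U)$, and $x\in\lambda^\gamma(\mathbf U)$.

Now let $x\notin\lambda^\pi(\mathbf U)$, with open witness $\mathbf O$. This time (2) gives $\hat{\mathbf a}_i\sqsubseteq\mathbf O$ and $p^{-1}\mathbf U\sqsubseteq\hat{\mathbf b}$. Then $\lambda(\mathbf b)\notin s(x)$, so $x\notin\lambda^\gamma(\mathbf U)$.

*Property 3.* The map $p^{-1}:PX_A\to PX_B$ has left and right adjoints
$$p_!K={\uparrow}p[K],\qquad p_*K=X_A\setminus{\downarrow}p[X_B\setminus K].$$
By compactness, $p_!$ preserves closed sets and $p_*$ preserves open sets.

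Suppose $\lambda^\beta$ is inner regular and $x\in\lambda^\gamma(\mathbf U)$. Then $s(x)\in\lambda^\beta(\mathbf K)$ for some closed $\mathbf K\sqsubseteq p^{-1}\mathbf U$. Apply $p_!$ to the isotone coordinates and $p_*$ to the antitone ones. This gives a closed $\mathbf C\sqsubseteq\mathbf U$ with $\mathbf K\sqsubseteq p^{-1}\mathbf C$. Hence $x\in\lambda^\gamma(\mathbf C)$, so $\lambda(\mathbf a)\in x$ whenever $\mathbf C\sqsubseteq\hat{\mathbf a}$. Thus $x\in\lambda^\sigma(\mathbf U)$, and property 2 gives equality. The outer regular case is order-dual. ∎

**Proof of Theorem A(1).** Let $A\in\mathcal V(\mathbb T,E)$. Its ultrapower $B$ lies in $\mathcal V(\mathbb T)$ and so has a JT-frame. By Lemma 1, $A$ has a JT-frame whose complex algebra is an interval extension. That frame validates $E$, and the dual map of $a\mapsto\hat a$ is the identity. ∎

**Proof of Theorem B(1).** If $\mathbb T$ is regular, apply Lemma 1 to a JT-frame of $B$ witnessing regularity. Property 2 handles the smooth modalities and property 3 the others, so the resulting complex algebra is $A^c$. Conversely, a frame with complex algebra $A^c$ witnesses regularity, because $\lambda^\sigma$ is inner regular and $\lambda^\pi$ is outer regular.

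If $A^c\models E$, this frame validates $E$, which gives CvC. For closure under fusion, pair the frames realising the canonical extensions of the two reducts. ∎

**Lemma 2.** In the Boolean setting, let $\mathbb T$ be any semantics, not necessarily monotone, and let $N$ be non-iterative. Then $\mathbb T+N$ is strongly complete iff every $A\in\mathcal V(\mathbb T,N)$ has a JT-frame validating $N$.

*Proof.* "If" is immediate. Conversely, for each $x\in X_A$ choose an $N$-frame $(W,\xi)$, a homomorphism $A\to PW$ with dual map $\theta$, and $w$ with $\theta(w)=x$. Put $\gamma(x)=T\theta(\xi(w))$. For every non-iterative term $\varphi$, naturality gives
$$x\in\varphi^\gamma(\mathbf U)\iff w\in\varphi^\xi(\theta^{-1}\mathbf U).$$
So $\gamma$ validates $N$. Taking $\varphi=\lambda$ and $\mathbf U=\hat{\mathbf a}$ shows that $\gamma$ is a JT-frame. ∎

## 4. The converses

This section is Boolean. By negating antitone arguments we may assume that all modalities are isotone.

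The next lemma shows that the bounds in Lemma 1 are exact: every interval extension is forced by some representable semantics.

Fix a non-trivial $\Lambda$-algebra $A$, put $X=X_A$, and fix an interval extension $G=(PX,(g_\lambda))$. Expand $A$ to $A^+$ by adding, for each $a\in A$, a constant $c_a=a$ and the operation
$$\Box_a b=\begin{cases}1&\text{if }a\le b,\\0&\text{otherwise.}\end{cases}$$

**Lemma 3.** There is a semantics $\mathbb S$ for the signature of $A^+$ with these properties.

1. $A^+$ has a JT-frame, so $A^+\in\mathcal V(\mathbb S)$.
2. Let $(W,\xi)$ be a frame and $h:A^+\to PW$ a homomorphism with dual map $\theta$. Then $\theta^{-1}:G\to PW$ is a $\Lambda$-homomorphism.
3. $\mathbb S$ is representable. If $g_\lambda=\lambda^\sigma$ for all $\lambda$, then $\mathbb S$ is regular with all types σ.

*Proof.* **The semantics.** Let $SZ$ consist of the triples $(x,R,\mathcal N)$ such that:

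- $x\in X$;
- $R\subseteq Z\times X$, with projections $r:R\to Z$ and $q:R\to X$, and $q$ is surjective;
- for each $n$-ary $\lambda\in\Lambda$, the family $\mathcal N_\lambda\subseteq(PR)^n$ is upward closed and satisfies
$$q^{-1}\mathbf U\in\mathcal N_\lambda\iff x\in g_\lambda(\mathbf U)\qquad\text{for all }\mathbf U\in(PX)^n.\tag{3}$$

A map $f:Z\to Z'$ induces a surjection $\bar f:R\to R'=(f\times\mathrm{id})[R]$. Put $Sf(x,R,\mathcal N)=(x,R',\mathcal N')$, where $\mathcal N'_\lambda=\{\mathbf K:\bar f^{-1}\mathbf K\in\mathcal N_\lambda\}$. This preserves (3) and defines a functor. For $t=(x,R,\mathcal N)$, set
$$t\in\lambda_Z(\mathbf V)\iff r^{-1}\mathbf V\in\mathcal N_\lambda,$$
$$t\in(\Box_a)_Z(V)\iff q^{-1}\hat a\subseteq r^{-1}V,\qquad t\in(c_a)_Z\iff a\in x.$$
These liftings are isotone and natural.

**Property 1.** Send $x\in X$ to $(x,\Delta,\mathcal N)$, where $\Delta$ is the diagonal of $X$ and $\mathcal N$ is determined by (3). Since $g_\lambda$ extends $\lambda$, this is a JT-frame of $A^+$.

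**Property 2.** Let $\xi(w)=(x,R,\mathcal N)$. Preservation of the constants gives $x=\theta(w)$. Since $\Box_aa=1$, we have $q^{-1}\hat a\subseteq r^{-1}\theta^{-1}\hat a$ for every $a$. Hence $q=\theta r$. By (3),
$$w\in\lambda^\xi(\theta^{-1}\mathbf U)\iff q^{-1}\mathbf U\in\mathcal N_\lambda\iff\theta(w)\in g_\lambda(\mathbf U).$$

**Property 3.** Let $B\in\mathcal V(\mathbb S)$, $Z=X_B$ and $z\in Z$. We need $t\in SZ$ such that
$$t\in\mu_Z(\hat{\mathbf b})\iff\mu^B(\mathbf b)\in z\tag{4}$$
for every modality $\mu$ of $\mathbb S$ and every $\mathbf b$ in $B$.

*Step 1: each finite set $j$ of instances of (4) has a solution $t_j$.* Let $b_1,\dots,b_m$ be the atoms of the Boolean subalgebra generated by the arguments occurring in $j$. Put
$$\tau_k=p_k\wedge\bigwedge_{l<k}\neg p_l\quad(k<m),\qquad \tau_m=\bigwedge_{l<m}\neg p_l.$$
In each expression $\mu(\mathbf b)$ from $j$, replace every argument by the join of those $\tau_k$ for which $b_k$ lies below it. Negate the result if $\mu^B(\mathbf b)\notin z$, and take the conjunction over $j$.

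At $p_k=b_k$ this term has a value in $z$, so it is not identically zero in $\mathcal V(\mathbb S)$. It is therefore true at a point $w$ of some frame $(W,\xi)$ under some valuation. There the $\tau_k$ partition $W$. Let $f:W\to Z$ send the $k$-th block to a point of $\hat b_k$. By naturality, $t_j=Sf(\xi(w))$ is a solution.

*Step 2: take a limit on clopen sets.* Write $t_j=(x_j,R_j,\mathcal N^j)$. Choose an ultrafilter on the indices such that each instance of (4) belongs to almost all $j$. Let $x=\{a:a\in x_j\text{ for almost all }j\}$. Let $R$ be the intersection of the clopen subsets of $Z\times X$ that contain almost all $R_j$. By compactness, for clopen $H$,
$$R\subseteq H\iff R_j\subseteq H\text{ for almost all }j.\tag{5}$$
In particular, the closed set $q[R]$ lies in no proper clopen subset of $X$, so $q$ is surjective.

Every clopen subset of $R$ has the form $H\cap R$ with $H$ clopen in $Z\times X$. Define a family $\mathcal M_\lambda$ of clopen tuples in $R$ by
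$$\mathbf H\cap R\in\mathcal M_\lambda\iff\mathbf H\cap R_j\in\mathcal N^j_\lambda\text{ for almost all }j.$$
By (5), an inclusion $H\cap R\subseteq H'$ implies $H\cap R_j\subseteq H'$ for almost all $j$. So $\mathcal M_\lambda$ is well defined and upward closed among clopen tuples. From (3) and (4) for the $t_j$ we get
$$q^{-1}\hat{\mathbf a}\in\mathcal M_\lambda\iff\lambda^A(\mathbf a)\in x,\qquad r^{-1}\hat{\mathbf b}\in\mathcal M_\lambda\iff\lambda^B(\mathbf b)\in z.\tag{6}$$

*Step 3: extend to all subsets.* Let $\mathcal N_\lambda$ be the upward closure of the following tuples:

- (i) closed tuples $\mathbf K$ in $R$ all of whose clopen supersets lie in $\mathcal M_\lambda$;
- (ii) tuples $q^{-1}\mathbf U$ with $x\in g_\lambda(\mathbf U)$.

We check (3). The right-to-left implication is (ii). Suppose $q^{-1}\mathbf U$ contains a tuple of kind (ii). Then $x\in g_\lambda(\mathbf U)$, because $q$ is surjective and $g_\lambda$ is isotone. Suppose instead that it contains $\mathbf K$ of kind (i). Then $q[\mathbf K]\subseteq\mathbf U$ is closed, and by (6) it witnesses
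$$x\in\lambda^\sigma(\mathbf U)\subseteq g_\lambda(\mathbf U).$$
Thus $t=(x,R,\mathcal N)$ lies in $SZ$.

Next we check that the clopen members of $\mathcal N_\lambda$ are exactly $\mathcal M_\lambda$. Members of $\mathcal M_\lambda$ are of kind (i), and a clopen tuple containing one of kind (i) lies in $\mathcal M_\lambda$. It remains to consider a clopen $\mathbf H\supseteq q^{-1}\mathbf U$ with
$$x\in g_\lambda(\mathbf U)\subseteq\lambda^\pi(\mathbf U).$$
The sets $O_k=X\setminus q[R\setminus H_k]$ are open and contain $U_k$. So some $\hat{\mathbf a}\subseteq\mathbf O$ has $\lambda^A(\mathbf a)\in x$. Since $q^{-1}\hat{\mathbf a}\subseteq\mathbf H$, (6) gives $\mathbf H\in\mathcal M_\lambda$.

Now (4) holds for $\lambda$ by (6), for $\Box_a$ by (5), and for $c_a$ by the choice of $x$. This proves representability.

Finally, suppose $g_\lambda=\lambda^\sigma$. Then each tuple of kind (ii) contains a closed one of kind (ii). So if $r^{-1}\mathbf V\in\mathcal N_\lambda$, it contains a closed $\mathbf K\in\mathcal N_\lambda$, and $r[\mathbf K]\subseteq\mathbf V$ witnesses inner regularity. For $\Box_a$ the closed witness is $r[q^{-1}\hat a]$. Constants are trivially inner regular. ∎

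**Proof of Theorem A(2).** Part 1 gives (a)⇒(b), and (b)⇒(c) is trivial.

Assume (c). Let $A\models E$ be non-trivial, let $G$ be an interval extension of $A$, and take $\mathbb S$ from Lemma 3. Then $A^+\in\mathcal V(\mathbb S,E)$. Choose a surjective homomorphism $e:F\to A^+$ from a free algebra of this variety.

Fix $x\in X$. By (c), there are an $E$-frame $(W,\xi)$, a homomorphism $h_0:F\to PW$, and a point $w$ which the dual map sends to $e^{-1}(x)$. Put
$$W_0=\bigcap\{h_0(\varphi):e(\varphi)=1\}.$$
Then $w\in W_0$. If $e(\varphi)=1$, then $e(\Box_1\varphi)=1$. Hence for $u\in W_0$, the relation $R$ in $\xi(u)$ is contained in $W_0\times X$.

So $\xi$ restricts to a frame on $W_0$. Its complex algebra is a quotient of $PW$ and therefore satisfies $E$. The map $\varphi\mapsto h_0(\varphi)\cap W_0$ factors through $e$. This gives a homomorphism $A^+\to PW_0$ whose dual map $\theta$ sends $w$ to $x$.

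By Lemma 3, $\theta^{-1}:G\to PW_0$ is a homomorphism. As $x$ varies, these homomorphisms separate the elements of $G$. Hence $G\models E$. ∎

**Proof of Theorem B(2).** The forward implication follows from part 1.

For the converse, replace each modality of type π by its De Morgan dual, so that all types are σ. Taking for $\mathbb S$ the one-point functor with no modalities, and $E=\emptyset$, shows by Lemma 2 that $\mathbb T$ is representable.

Let $A\in\mathcal V(\mathbb T)$ be non-trivial. Take the regular semantics $\mathbb S$ of Lemma 3 for $G=A^\sigma$, writing $\lambda'$ for its copy of $\lambda$. Let $E$ consist of the equations $\lambda(\mathbf p)=\lambda'(\mathbf p)$. They are canonical because both sides are extended in the same way. Pairing JT-frames shows that $A^+$, with $\lambda'=\lambda$, lies in $\mathcal V(\mathbb T\times\mathbb S,E)$.

By CvC, for each $x\in X_A$ there are an $E$-frame $(\beta,\xi):W\to TW\times SW$, a homomorphism $A^+\to PW$ with dual map $\theta$, and $w$ with $\theta(w)=x$. Put $\gamma(x)=T\theta(\beta(w))$. Using naturality, $E$, and Lemma 3 in turn,
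$$x\in\lambda^\gamma(\mathbf U)\iff w\in\lambda^\beta(\theta^{-1}\mathbf U)\iff w\in(\lambda')^\xi(\theta^{-1}\mathbf U)\iff x\in\lambda^\sigma(\mathbf U).$$
Thus $A^\sigma$ is the complex algebra of $\gamma$, and $\mathbb T$ is regular. ∎

## 5. Proof of Theorem C

Put $\mathcal V=\mathcal V(\mathbb T,N)$, and add the De Morgan duals of all modalities to the signature. Call a set operation $f$ *finitary* if every point of $f(\mathbf U)$ lies in $f(\mathbf F)$ for some tuple of finite sets $\mathbf F\subseteq\mathbf U$.

- A modality is *positive* if it is isotone in all arguments throughout $\mathcal V$. *Positive terms* are built from variables, $\top,\bot,\wedge,\vee$ and positive modalities.
- A *box* is a unary modality preserving finite meets throughout $\mathcal V$. A *boxed atom* is a variable preceded by zero or more boxes.
- A *diamond* is a positive modality $\lambda$ such that either all $\lambda_W$ are finitary, or throughout $\mathcal V$ it is smooth with finitary $\lambda^\sigma$. Duals of boxes are diamonds.
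- An *antecedent* is built by $\wedge$, $\vee$ and diamonds from three kinds of leaves: boxed atoms, negated positive terms, and terms $\mu(\beta_1,\dots,\beta_n)$. Here $\mu$ is positive and smooth throughout $\mathcal V$, and the $\beta_k$ are boxed atoms.

A *Sahlqvist axiom over $N$* is an inequality $\alpha\le\psi$ with $\alpha$ an antecedent and $\psi$ positive.

Let $A\in\mathcal V$ satisfy $E$. Apply Lemma 2 to the ultrapower in Lemma 1, and then apply Lemma 1. We obtain a JT-frame $\gamma$ of $A$ that validates $N$ and has $\lambda^\sigma\le\lambda^\gamma\le\lambda^\pi$ for every positive $\lambda$.

In this frame, diamonds are finitary. Boxes are smooth, so they are interpreted by their usual closed canonical relations. The rest follows the topological method of Sambin and Vaccaro [SV]. Write $\varphi(v)$ for the truth set of $\varphi$ under a valuation $v$.

**Claim 1.** *If $\psi$ is positive and $c$ is a closed valuation, then $\psi(c)=\bigcap\{\psi(u):u\ge c,\ u\text{ clopen}\}$.*

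Each $\psi(u)$ is clopen, since $\gamma$ is a JT-frame. We use induction on $\psi$. The propositional cases follow because the valuations $u$ form a downward directed family. Let $\psi=\lambda(\boldsymbol\psi)$ and $x\notin\psi(c)$. By induction, $\mathbf C=\boldsymbol\psi(c)$ is closed. Since $x\notin\lambda^\sigma(\mathbf C)$, some $\hat{\mathbf a}\supseteq\mathbf C$ has $\lambda(\mathbf a)\notin x$. Compactness gives a clopen $u\ge c$ with $\boldsymbol\psi(u)\subseteq\hat{\mathbf a}$, so $x\notin\psi(u)$. The other inclusion is monotonicity.

**Claim 2.** *If $\alpha$ is an antecedent and $x\in\alpha(v)$, there is a closed $c\le v$ with $x\in\alpha(v')$ whenever $c\le v'\le v$.*

First let $\beta$ be a boxed atom with variable $p$, and let $C\subseteq\beta(v)$ be closed. The image of $C$ under the successive box relations is closed and contained in $v(p)$. Assigning it to $p$, and $\emptyset$ to the other variables, gives a closed $c\le v$ with $C\subseteq\beta(c)$.

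Taking $C=\{x\}$ handles boxed atoms. For $\mu(\boldsymbol\beta)$, use $\mu^\gamma=\mu^\sigma$ to choose a closed witness $\mathbf C\subseteq\boldsymbol\beta(v)$, and take the union of the resulting valuations. For a negated positive term, take the empty valuation. For $\wedge$, $\vee$ and diamonds, truth at $x$ follows from the truth of immediate subterms at finitely many points. Take the union of the corresponding finitely many closed valuations.

**Claim 3.** *If $c$ is closed and $x\in\alpha(c)$, there is a clopen $u\ge c$ with $x\in\alpha(v')$ whenever $c\le v'\le u$.*

For positive leaves take the full valuation. For negated positive terms use Claim 1. In the inductive steps, intersect the finitely many clopen valuations obtained for the subterms.

Suppose an axiom $\alpha\le\psi$ of $E$ fails in $\gamma$. Then the antecedent $\alpha\wedge\neg\psi$ is satisfiable. By Claims 2 and 3 it is satisfiable under a clopen valuation, contradicting $A\models E$. So $\gamma$ validates $N\cup E$, which proves the first assertion.

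For neighbourhood semantics, it remains to give every algebra $A\models N$ a JT-frame validating $N$. This is Surendonk's result [S1]; we include a proof for arbitrary $A$.

Fix $x\in X_A$. For each finite Boolean subalgebra $A_0\subseteq A$, choose a point $y_b\in\hat b$ for each atom $b$ of $A_0$, with $x$ among the chosen points. Then
$$\rho(U)=\bigvee\{b:y_b\in U\}$$
is a Boolean homomorphism $PX_A\to A$. It satisfies $\rho(\hat a)=a$ for $a\in A_0$, and $\rho(U)\in x$ iff $x\in U$.

Take an ultrafilter on the subalgebras $A_0$ containing all final segments. Declare $\mathbf U$ a $\lambda$-neighbourhood of $x$ if $\lambda(\rho\mathbf U)\in x$ for almost all $A_0$. A non-iterative term $\varphi(\mathbf U)$ is then true at $x$ iff $\varphi^A(\rho\mathbf U)\in x$ for almost all $A_0$. Doing this for every $x$ gives a JT-frame validating $N$. ∎

## 6. Representability alone is not enough

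**Proposition 4.** There are a representable Boolean semantics with three normal operators, whose functor preserves finite sets, and four σ-canonical axioms such that a single consistent formula is unsatisfiable on every frame validating the axioms.

*Proof.* Let $QW$ be the set of maps $t:PW\times PW\to\{0,1\}$ that preserve finite joins in each argument and satisfy:

> $(*)$ If $V_0\supseteq V_1\supseteq\cdots$ and $t(W,V_n)=1$ for all $n$, then some $y\in W$ has $t(\{y\},V_n)=1$ for all $n$.

Put $(Qf)(t)(U,V)=t(f^{-1}U,f^{-1}V)$. This preserves $(*)$, with witness $f(y)$. Let $TW=QW\times W\times W$. The first component interprets a binary operator $\circ$. The others give functions $f_1,f_2$ on a frame, and $\bigcirc_iU=f_i^{-1}U$.

Let $A$ be any Boolean algebra with a normal binary operator and two endomorphisms. For $x\in X_A$, the Jónsson–Tarski representation [JT] gives a closed $R_x\subseteq X_A^2$ such that $a\circ b\in x$ iff $R_x$ meets $\hat a\times\hat b$. Define
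$$t_x(U,V)=1\iff R_x\cap(U\times\overline V)\ne\emptyset .$$
Compactness of $R_x$ gives $(*)$. Together with the dual maps of the endomorphisms, this is a JT-frame. So $\mathcal V(\mathbb T)$ consists of exactly these algebras, and $\mathbb T$ is representable.

Write $\Diamond p=\top\circ p$, and take the axioms
$$p\circ q\le\Diamond(p\wedge q),\qquad p\le\Diamond p,\qquad \Diamond{\bigcirc_1}p\le\Diamond p,\qquad {\bigcirc_1}{\bigcirc_2}p=p .$$
Negation-free equations between operators are preserved by σ-extension [JT], so these axioms are canonical.

The formula $\varphi=q\wedge\neg\Diamond{\bigcirc_1}q$ is consistent with them. On $P\mathbb N$, let $U\circ V=\mathbb N$ if $U\cap V\neq\emptyset$, and $\emptyset$ otherwise. Let $f_1(n)=n+1$ and $f_2(n)=\max(n-1,0)$. The axioms hold, and $\varphi$ is non-zero at $q=\{0\}$.

Suppose $\varphi$ holds at $w$ in a $T$-frame validating the axioms, and put $w_n=f_1^n(w)$. The second and third axioms give $w\in\Diamond\{w_n\}$ for all $n$, by induction. Hence $w_{n+1}$ refutes $q$, so $w_{n+1}\ne w$. The fourth axiom makes $f_1$ injective, so the $w_n$ are distinct.

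Apply $(*)$ at $w$ to $V_n=\{w_m:m\ge n\}$. By the first axiom, some $y$ satisfies
$$w\in\{y\}\circ V_n\subseteq\Diamond(\{y\}\cap V_n)\quad\text{for all }n.$$
But $\{y\}\cap V_n$ is empty for large $n$, and $\Diamond\emptyset=\emptyset$. This is a contradiction. ∎

Thus, once the hypothesis on the liftings is removed from (D1), smoothness cannot also be removed. In the Boolean setting, Theorem A identifies exactly what must replace it.
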